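# A sharp existence criterion for steady states of the Collet–Eckmann model of heat conduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collet and Eckmann derived a Boltzmann equation for particles colliding with fixed scatterers. They constructed steady states in short slabs, for data in a cone that excludes reservoirs at two different temperatures. We solve the existence problem for every length, every mass ratio and every inflow. A steady state exists if and only if the inflow has a finite moment of order α, where α ∈ (0,2) is determined explicitly by the length and the mass ratio. Every inflow of finite energy has a steady state of finite energy. We prove that this state is unique near equilibrium at any length, and far from equilibrium for short slabs or nearly equal masses. Without a moment condition, uniqueness always fails.

## 1. Introduction

### The model

Particles of mass $m$ move in $[0,L]$ among fixed scatterers of mass $M$. Put $\rho=(M-m)/(M+m)\in(-1,1)$. A collision changes the particle velocity $v$ and the scatterer velocity $V$ to
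$$\tilde v=-\rho v+(1+\rho)V,\qquad \tilde V=(1-\rho)v+\rho V .$$
This map is an involution preserving Lebesgue measure. With $s=s(v)=\operatorname{sign}v$, the stationary equations of [CE] are
$$s\,\partial_xF=\int\big(F(\tilde v)g(\tilde V)-F(v)g(V)\big)dV,\qquad 0=\int\big(F(\tilde v)g(\tilde V)-F(v)g(V)\big)dv ,$$
where $\int g\,dV=1$ and the incoming part of $F$ is prescribed. In [CE], $L=1$; a scattering cross-section can be absorbed into $L$.

We allow measures. Write $f^\pm$ for the restriction of $f$ to $\{\pm v>0\}$, $\|f\|$ for its total variation norm, and
$$\langle\varphi,f\rangle=\int\varphi\,df,\qquad [f]_p=\int|v|^p\,d|f|,\qquad \|f\|_p=\|f\|+[f]_p .$$

An *inflow* is a nonzero finite positive measure $D$ on $\mathbb R\setminus\{0\}$. A *steady state* is a measurable family $(F_x,g_x)_{x\in[0,L]}$, where the $F_x$ are positive measures on $\mathbb R\setminus\{0\}$ with bounded masses and the $g_x$ are probability measures, such that:

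* for every $x$, the image of $F_x\otimes g_x$ under $\tilde V$ is $\|F_x\|\,g_x$;
* if $Q_x$ is the image of $F_x\otimes g_x$ under $\tilde v$, then, in integrated form,
$$s\,\partial_xF_x=Q_x-F_x,\qquad F_0^+=D^+,\quad F_L^-=D^- .\tag{1}$$

For densities these are the equations above. A steady state has *finite $p$-th moment* if $\sup_x[F_x]_p<\infty$, and *finite energy* if this holds for $p=2$. If $\rho=0$, the only steady state is $F_x\equiv D$, so we assume $0<|\rho|<1$.

### Previous results

The main theorem of Collet and Eckmann [CE, Theorem 6.3 in the arXiv version] assumes $\rho>0$. In suitable units, it takes $F_0=e^{-v^2}u(v)$, with $u\ge0$ of bounded variation and $\sqrt\pi\,u(\pm\infty)<\int e^{-v^2}u$. It solves the equation in $x$ on a short interval depending on $u$, and shows that the flow is a local diffeomorphism. The Maxwellian itself is outside this cone, and the authors point out that different temperatures are not covered. Collet, Eckmann and Mejía-Monasterio [CEM] studied the two-temperature problem numerically. I know of no stronger rigorous result for this equation.

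Large-data existence theorems are known for the classical Boltzmann and BGK equations in a slab [ACI, AN, EM]. They give sufficient conditions for existence and do not apply to this model.

### New results

Define
$$a_0=-\rho,\qquad a_k=(1-\rho^2)\rho^{k-1}\quad(k\ge1).$$
Then $|a_k|<1$ and
$$\sum_k a_k=\sum_k a_k^2=1.\tag{2}$$
Put $A(p)=\sum_{a_k>0}a_k^p$ and $B(p)=\sum_{a_k<0}|a_k|^p$. Both are positive. The *critical exponent* $\alpha=\alpha(\rho,L)$ is the unique solution in $(0,2)$ of
$$L=\int_0^\infty\frac{dr}{B(\alpha)(1+r^2)+2(A(\alpha)-1)r}.\tag{3}$$
It increases from $0$ to $2$ as $L$ increases from $0$ to $\infty$ (Section 4). For example, $\alpha=1$ when $\rho>0$ and $L=1/\rho$.

**Theorem 1 (existence).** *Let $0<|\rho|<1$ and $L>0$, and let $D$ be any inflow.*

1. *A steady state exists if and only if $[D]_\alpha<\infty$.*
2. *If $[D]_2<\infty$, there is a steady state of finite energy. In this case every steady state with finite $\alpha$-th moment has finite energy and satisfies $\|F_x\|_2\le e^L\|D\|_2$.*
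3. *If $[D]_\alpha<\infty$, there is a continuum of steady states whose $p$-th moment is finite for $p<\alpha$ and infinite for $p=\alpha$.*

*If $D$ has a density, then $F_x$ and $g_x$ have densities in every steady state.*

A *Maxwellian* is a positive multiple of a Gaussian density, with any mean.

**Theorem 2 (uniqueness).** *Let $[D]_2<\infty$. There is exactly one steady state with finite $\alpha$-th moment in each of the following cases.*

* **(a)** *$\rho$ is arbitrary, $D$ is not purely singular, and $L\le L_0(\rho,D)$.*
* **(b)** *$\rho$ and $L$ are arbitrary, $\mathcal M$ is a Maxwellian, $[D]_2\le E$, and $\|D-\mathcal M\|\le\delta(\rho,L,\mathcal M,E)$.*
* **(c)** *$L$ is arbitrary, $D$ has a density of bounded variation, and $|\rho|\le\rho_0(L,D)$.*

*Here $L_0$, $\delta$ and $\rho_0$ are positive.*

By Theorem 1(3), the exponent $\alpha$ in Theorem 2 cannot be lowered. I do not prove uniqueness of the finite-energy state outside these three regimes.

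**Corollary 3 (two reservoirs).** *Let $\mathcal M_i=z_ie^{-\beta_iv^2/2}$, $i=0,1$, be any two different centred Maxwellians, and let $D=\mathcal M_0^++\mathcal M_1^-$. For all $\rho$ and $L$ there is a steady state of finite energy. In every such state, the fluxes $J_P=\langle s,F_x\rangle$ and $J_E=\langle sv^2/2,F_x\rangle$ are constant and satisfy*
$$J_P\log(z_0/z_1)+J_E(\beta_1-\beta_0)>0 .$$

**Ideas from elsewhere.** The scatterer law is a perpetuity [V]. This makes the gain term a smoothing transform [DL], a viewpoint used for Kac-type equations in [BLM]. Theorem 1(3) is analogous to the families of fixed points in [AM]. Its proof, by rare injection at very high speed, follows the physical picture of Ben-Naim and Machta for inelastic gases [BM]. Lemma 7 uses the size-biasing method from branching processes.

## 2. Preliminaries

Constants $c,C>0$ may change from line to line. Narrow convergence means convergence against bounded continuous functions. Given a probability measure $\mu$, let $v_0,v_1,\dots$ be independent with law $\mu$.

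**Lemma 4.** *The map $V\mapsto(1-\rho)v_0+\rho V$ has an invariant law if and only if $\int\log^+|v|\,d\mu<\infty$. That law is then unique and equals the law of $(1-\rho)\sum_{k\ge1}\rho^{k-1}v_k$. The corresponding law of $\tilde v$ is*
$$T\mu:=\text{law of } S,\qquad S=\sum_{k\ge0}a_kv_k .$$
*If $\mu\ne\delta_0$, then $T\mu(\{0\})=0$.*

*Proof.* Suppose $V$ has an invariant law and is independent of the $v_k$. For every $J$, it has the law of $(1-\rho)\sum_{k=1}^J\rho^{k-1}v_k+\rho^JV$. So the series converges in law to $V$, and hence converges almost surely, since its terms are independent. By the Borel–Cantelli lemmas, almost sure convergence is equivalent to the logarithmic moment condition. Conversely, the law of the convergent series is invariant.

Lévy's theorem [L] says that a convergent sum of independent variables has no atoms if the product of their largest atom masses is zero. Thus $T\mu$ has no atoms unless $\mu$ is a point mass, in which case $T\mu=\mu$. ∎

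By (2), $T$ preserves the mean and the second moment when the latter is finite. Subadditivity or Minkowski's inequality gives $[T\mu]_p\le C_p[\mu]_p$ for all $p>0$.

Set $Q(f)=\|f\|\,T(f/\|f\|)$. Steady states are exactly the solutions, with bounded masses and finite logarithmic moments, of
$$F=\bar D+KQ(F),\tag{4}$$
where
$$\bar D_x=e^{-x}D^++e^{x-L}D^-,\qquad (KG)_x=\int_0^xe^{y-x}G_y^+\,dy+\int_x^Le^{x-y}G_y^-\,dy .$$
With $\theta=1-e^{-L}$, we have
$$\int_0^L\|(KG)_x\|_p\,dx\le\theta\int_0^L\|G_x\|_p\,dx,\qquad \sup_x\|(KG)_x\|_p\le\int_0^L\|G_x\|_p\,dx,\tag{5}$$
and the same bounds hold for $\|\cdot\|$.

For a steady state, put $\mu_x=F_x/\|F_x\|$ and $F^{\rm out}=F_L^++F_0^-$. Integrating (1) gives
$$e^{-L}D\le F_x\le e^LF^{\rm out},\qquad F^{\rm out}\le D+\int_0^LQ_x\,dx .\tag{6}$$
If $D$ has a density, then $\mu_x$ has a nonzero absolutely continuous component. Almost surely some $v_k$ with $k\ge1$ is drawn from that component. So $g_x$ and $Q_x$ have densities, and by (4) so does $F_x$. This proves the last assertion of Theorem 1.

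For a function $\varphi(x,v)$, let $\varphi_{\rm in}(v)$ be $\varphi(0,v)$ for $v>0$ and $\varphi(L,v)$ for $v<0$. Define $\varphi_{\rm out}$ with the endpoints exchanged. Equation (4) and Fubini's theorem give
$$\langle\varphi_{\rm out},F^{\rm out}\rangle-\langle\varphi_{\rm in},D\rangle=\int_0^L\big(\langle s\partial_x\varphi-\varphi,F_x\rangle+\langle\varphi,Q_x\rangle\big)dx .\tag{7}$$
This holds if $\varphi$ is Lipschitz in $x$ and $|\varphi|+|\partial_x\varphi|$ is bounded. If $F$ has finite $p$-th moment, a bound $C(1+|v|^p)$ suffices.

Taking $\varphi=1$ gives $\|F^{\rm out}\|=\|D\|$. For states of finite energy, taking $\varphi=v^2$ gives $[F^{\rm out}]_2=[D]_2$, and therefore
$$\|F_x\|_2\le e^L\|D\|_2 .\tag{8}$$
Multiplying $D$ and $F$ by a positive constant, or dilating all velocities, preserves the equations.

## 3. Steady states of finite energy

We first record a continuity property. Suppose that $F^j_x\to F_x$ narrowly for every $x$, that $F_x\ge e^{-L}D$, and that $\sup_{j,x}\|F_x^j\|_p<\infty$ for some $p\in(0,1]$. Then
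$$(KQ(F^j))_x\to(KQ(F))_x\quad\text{narrowly for every }x.\tag{9}$$
Indeed, for fixed $x$ the partial sums of $S$ converge in law, and the remainders are uniformly small in $p$-th mean. Hence $Q(F_x^j)\to Q(F_x)$. By Lemma 4 the limit does not charge $0$, so the restrictions to the half-lines also converge. Dominated convergence gives (9).

Now let $W=\|D\|_2<\infty$. Let $\mathcal K$ be the set of families of positive measures on $\mathbb R$ satisfying
$$F_x\ge e^{-L}D,\qquad\|F_x\|_2\le e^LW,$$
$$\int_0^L\|F_x\|_2\,dx\le(e^L-1)W,\qquad\|F_x-F_y\|\le2e^LW|x-y| .$$
This set is convex and contains $\bar D$. By the theorems of Prokhorov and Arzelà–Ascoli, it is compact for uniform convergence in the bounded-Lipschitz norm.

The map $F\mapsto G=\bar D+KQ(F)$ preserves $\mathcal K$. The first condition is clear. The second and third follow from (5), the identity $\|Q(F_x)\|_2=\|F_x\|_2$, and
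$$\theta W+\theta(e^L-1)W=(e^L-1)W.$$
The fourth follows from $s\partial_xG=Q(F)-G$.

The map is continuous by (9) and equicontinuity. Schauder's theorem gives a fixed point, which is a steady state of finite energy.

**Lemma 5 (compactness).** *Let $F^j$ be steady states with inflows $D^j$. Suppose that $\|D^j-D\|\to0$ for an inflow $D$, and that $\sup_j[F^{j,\rm out}]_p<\infty$ for some $p>0$. Then a subsequence converges narrowly, uniformly in $x$, to a steady state with inflow $D$. The outflows also converge narrowly.*

*Proof.* By (6) and (1), the $F^j_x$ are tight and uniformly Lipschitz in $x$. Extract a convergent subsequence and pass to the limit in (4) using (9). By (4), the limit does not charge $0$, so the outflows converge. ∎

## 4. The moment condition is necessary

### The critical exponent

For $0<p<2$ we have $A(p)+B(p)>1$. So the denominator in (3), which equals
$$B(1-r)^2+2(A+B-1)r,$$
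is positive. It is continuous and strictly decreasing in the exponent. As the exponent tends to $0$, $A\to\infty$ and the integral tends to $0$. As it tends to $2$, $A+B\to1$ and the integral tends to $\infty$. Thus $\alpha$ is well defined and increasing in $L$.

From now on, $A=A(\alpha)$, $B=B(\alpha)$ and $\gamma=\alpha/2\in(0,1)$. Solve the linear system
$$\pm h_\pm'=h_\pm-Ah_\pm-Bh_\mp,\qquad h_+(0)=1,\quad h_-(0)=0 .\tag{10}$$
The ratio $r=h_-/h_+$ satisfies $r'=B(1+r^2)+2(A-1)r$. By (3), it increases from $0$ to $\infty$ exactly on $[0,L)$. The functions $h_+$ and $h_-$ cannot vanish at the same point. Therefore
$$h_\pm\ge0,\qquad h_++h_-\ge c\ \text{ on }[0,L],\qquad h_+(L)=h_-(0)=0 .\tag{11}$$

Call a function $\varphi$ of $v$ *admissible* if $\varphi(0)=0$, it is locally Lipschitz away from $0$, and
$$0\le\varphi(v)\le C|v|^\alpha,\qquad|\varphi'(v)|\le C|v|^{\alpha-1}\quad\text{a.e.}$$
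Put $\Lambda\varphi(v)=\sum_k\varphi(a_kv)$.

**Lemma 6.** *If $\varphi$ is admissible and $\sum|u_k|^\gamma<\infty$, then*
$$\Big|\varphi\Big(\sum_ku_k\Big)-\sum_k\varphi(u_k)\Big|\le C\sum_{j<k}|u_j|^\gamma|u_k|^\gamma .$$

*Proof.* Consider two terms $u,w$ with $|w|\le|u|$. If $|w|\le|u|/2$, the left side is at most $C|u|^{\alpha-1}|w|+C|w|^\alpha\le C|uw|^\gamma$. Otherwise it is at most $C|u|^\alpha\le C|uw|^\gamma$. Now use induction, the subadditivity of $|\cdot|^\gamma$, and continuity of $\varphi$. ∎

### Proof of necessity in Theorem 1(1)

Let $F$ be any steady state. Constants in this proof may depend on $F$, but not on $x$ or on the truncation level $R$.

*Step 1: $F$ has finite $\gamma$-th moment.* Let $A_J$ and $B_J$ be the parts of the sums $A(\gamma)$ and $B(\gamma)$ with $k\le J$. Since $\gamma<\alpha$, we can choose $J$ and $\eta\in(0,1)$ such that
$$(1-\eta)^2A_J\ge A+\eta,\qquad(1-\eta)^2B_J\ge B+\eta .$$

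By Lemma 4 at the endpoints, $F^{\rm out}$ has a finite logarithmic moment. By (6), $\mu_x\le CF^{\rm out}$. So there is $H$ such that, for all $x$,
$$\sum_{i\ge0}\mu_x\big(|v|>H|\rho|^{-i/2}\big)\le\eta .$$
With the $v_i$ of law $\mu_x$, consider the events
$$E_k=\big\{|v_k|>H',\ \ |v_i|\le H|\rho|^{-i/2}\text{ for all }i\ne k\big\},\qquad k\le J .$$
For $H'$ large, they are disjoint, and $|S-a_kv_k|\le\eta|a_kv_k|$ on $E_k$.

Take $\varphi(x,v)=h_{s(v)}(x)(|v|\wedge R)^\gamma$. On $E_k$ we have
$$\varphi(x,S)\ge(1-\eta)\,h_{s(a_kv_k)}(x)\,|a_k|^\gamma(|v_k|\wedge R)^\gamma .$$
Summing over $k\le J$ and using independence gives
$$\langle\varphi,Q_x\rangle\ge\big\langle\big((A+\eta)h_s+(B+\eta)h_{-s}\big)(|v|\wedge R)^\gamma,F_x\big\rangle-C,$$
where $C$ accounts for $|v|\le H'$.

Insert this into (7). By (10), (11) and $\varphi_{\rm out}=0$,
$$\langle(|v|\wedge R)^\gamma,D\rangle+\int_0^L\langle(|v|\wedge R)^\gamma,F_x\rangle\,dx\le C .$$
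Let $R\to\infty$. Since $[Q_x]_\gamma\le C[F_x]_\gamma$, (6) gives $[F^{\rm out}]_\gamma<\infty$. Hence $\sup_x[\mu_x]_\gamma<\infty$.

*Step 2.* Now take $\varphi=h_s(x)(|v|\wedge R)^\alpha$, which is admissible uniformly in $x$ and $R$. By Lemma 6 and Step 1,
$$\langle\varphi,Q_x\rangle\ge\langle\Lambda\varphi,F_x\rangle-C .$$
Moreover,
$$\Lambda\varphi\ge(Ah_s+Bh_{-s})(|v|\wedge R)^\alpha=\varphi-s\partial_x\varphi .$$
Thus (7) gives $\langle\varphi_{\rm in},D\rangle\le C$. Since $h_+(0)$ and $h_-(L)$ are positive, letting $R\to\infty$ proves $[D]_\alpha<\infty$. ∎

## 5. An estimate at the critical exponent

In this section, constants depend only on $\rho$ and $L$. Let $\chi(v)=\min(v^2,|v|^\gamma)$. We need a test function that is exactly quadratic at small velocities and grows like $|v|^\alpha$ at large ones.

**Lemma 7.** *There is a function $\psi(x,v)$, Lipschitz in $x$ for each $v$, such that:*

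1. *$s\partial_x\psi=\psi-\Lambda\psi$, $\ \psi_{\rm out}=\chi$, and $\psi=v^2$ for $|v|\le1$;*
2. *$\psi(x,\cdot)$ is admissible, uniformly in $x$;*
3. *$\psi(0,v)\ge cv^\alpha$ for $v\ge1$.*

*Proof.* Consider a particle starting at $X_0=x$ with label $U_0=\pm1$. It moves at unit speed in the direction of the sign of its label. At rate $1$, the label is multiplied by an independent factor, equal to $a_k$ with probability $a_k^2$. The particle stops when it leaves $[0,L]$.

Each flight ends in an exit with probability at least $e^{-L}$, so the number $N$ of jumps is almost surely finite. Let $X_n,U_n$ be the position and label just after the $n$-th jump, and let $b=|U_N|\le1$. Define $\psi(x,0)=0$ and
$$\psi(x,v)=\mathbb E_{x,s(v)}\big[b^{-2}\chi(bv)\big]=v^2\,\mathbb E_{x,s(v)}\min\big(1,|bv|^{\gamma-2}\big).$$
For $v>0$, conditioning on the first jump gives
$$\psi(x,v)=e^{x-L}\chi(v)+\int_x^Le^{x-y}\Lambda\psi(y,v)\,dy .$$
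The symmetric formula holds for $v<0$. This proves assertion 1.

For the other assertions, we show that
$$\mathbb P_{x,\pm}(b\le t)\le Ct^{2-\alpha}\quad(t>0),\qquad\mathbb P_{0,+}(b\le t)\ge ct^{2-\alpha}\quad(0<t\le1).\tag{12}$$
Set
$$Z_{2n}=h_{s(U_n)}(X_n)\,|U_n|^{\alpha-2}\,\mathbf 1_{N\ge n},$$
$$Z_{2n+1}=\big(Ah_{s(U_n)}+Bh_{-s(U_n)}\big)(X_{n+1})\,|U_n|^{\alpha-2}\,\mathbf 1_{N\ge n+1}.$$
This is a nonnegative martingale when flights and factors are revealed alternately. For a factor, this follows from the definitions of $A$ and $B$. For a flight, it follows from the integrated form of (10) and (11),
$$h_+(x)=\int_x^Le^{x-y}(Ah_++Bh_-)(y)\,dy,$$
and its analogue for $h_-$.

*Upper bound in (12).* If $N\ge1$ and $|U_{N-1}|\le t$, then $Z_{2N-1}\ge ct^{\alpha-2}$ by (11). The maximal inequality gives
$$\mathbb P(N\ge1,\ |U_{N-1}|\le t)\le Ct^{2-\alpha}.$$
The motion depends only on the signs of the factors. Hence, given $N$, all the signs and all earlier factors, the last factor has index $k$ with probability at most $a_k^2/\min(A(2),B(2))$. For $t<1$ it follows that
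$$\mathbb P(b\le t)\le C\sum_ka_k^2\,(t/|a_k|)^{2-\alpha}\le Ct^{2-\alpha}.$$
For $t\ge1$ the bound is trivial.

*Lower bound in (12).* Start from $(0,+)$ and let $t<1$. Let $\sigma$ be the first $n\le N$ with $|U_n|\le t$, or $\infty$ if there is none. On $\{\sigma>n\}$ we have $Z_{2n}\le Ct^{\alpha-2}\mathbf 1_{N\ge n}$. Optional stopping therefore gives
$$1=\mathbb E[Z_{2\sigma};\sigma<\infty]\le C\,\mathbb E\big[|U_\sigma|^{\alpha-2};\sigma<\infty\big].$$
Since $(|a_k|)_{k\ge1}$ is geometric,
$$\sum_{|a_k|\le u}|a_k|^\alpha\le Cu^{\alpha-2}\sum_{|a_k|\le u}a_k^2\qquad(0<u\le1).$$
Apply this on $\{\sigma=n\}$ with $u=t/|U_{n-1}|$, and sum over $n$. We obtain $1\le Ct^{\alpha-2}\,\mathbb P(\sigma<\infty)$. Since $\{\sigma<\infty\}=\{b\le t\}$, (12) follows.

By (12), and because $\gamma<\alpha$,
$$\psi(x,v)=v^2\int_0^1\mathbb P\big(b<y^{-1/(2-\gamma)}|v|^{-1}\big)dy\le C|v|^\alpha\int_0^1y^{-\frac{2-\alpha}{2-\gamma}}dy\le C|v|^\alpha .$$
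On each half-line, $\psi$ is nondecreasing in $|v|$ and $\psi/v^2$ is nonincreasing. So $\psi$ is locally Lipschitz in $v$, with $|\partial_v\psi|\le2\psi/|v|$. This proves assertion 2. Finally, $\psi(0,v)\ge v^2\,\mathbb P_{0,+}(b\le1/v)$ gives assertion 3. ∎

For a steady state and $R>0$, define
$$\varepsilon(R)=\langle\chi(\cdot/R),F^{\rm out}\rangle,\qquad I(R)=\langle\psi_{\rm in}(\cdot/R),D\rangle\le C[D]_\alpha R^{-\alpha}.$$

**Proposition 8.** *Let $\frac12\le\|D\|\le2$, and let $F$ be a steady state with finite $\alpha$-th moment. For all $R\ge C[D]_\alpha^{1/\alpha}$,*
$$\varepsilon(R)\le2I(R),\qquad|\varepsilon(R)-I(R)|\le C\big([D]_\alpha R^{-\alpha}\big)^{1+\gamma/2}.\tag{13}$$
*Consequently, $F^{\rm out}(|v|>R)\le C[D]_\alpha R^{-\alpha}$ for all $R>0$.*

*Proof.* We first show that, for every $R$,
$$|\varepsilon-I|\le C\big(\varepsilon^{1+\gamma/2}+\varepsilon^2\big).\tag{14}$$
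By dilation we may take $R=1$. By (7) and Lemma 7,
$$\varepsilon-I=\int_0^L\|F_x\|\;\mathbb E\Big[\psi(x,S)-\sum_k\psi(x,a_kv_k)\Big]dx,$$
where the $v_k$ have law $\mu_x\le CF^{\rm out}$.

Fix $x$ and omit it from the notation. Let $\eta=1/\sum|a_k|$, and put
$$y_k=v_k\mathbf 1_{|v_k|\le\eta},\qquad z_k=v_k-y_k,\qquad Y=\sum_k a_ky_k .$$
The expression in brackets equals
$$\Big[\psi(Y)-\sum_k\psi(a_ky_k)\Big]+\Big[\psi\Big(Y+\sum_ka_kz_k\Big)-\psi(Y)-\sum_k\psi(a_kz_k)\Big].$$

In the first bracket all arguments lie in $[-1,1]$, where $\psi$ is quadratic. By (2), its expectation is
$$(\mathbb Ey_0)^2\sum_{j\ne k}a_ja_k=0 .$$
By Lemma 6 and $y_kz_k=0$, the absolute value of the second bracket is at most
$$C\sum_{j\ne k}|a_ja_k|^\gamma\big(|y_j|^\gamma+|z_j|^\gamma\big)|z_k|^\gamma .$$
We have $\mathbb E|z_k|^\gamma\le C\varepsilon$ and $\mathbb E|y_j|^\gamma\le(\mathbb Ey_j^2)^{\gamma/2}\le C\varepsilon^{\gamma/2}$. Independence now gives (14).

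By (14), there is $\varepsilon_0\in(0,1)$ such that $\varepsilon(R)\le\varepsilon_0$ implies $\varepsilon(R)\le2I(R)$. On a half-line $R\ge C[D]_\alpha^{1/\alpha}$ we have $2I(R)<\varepsilon_0$, so $\varepsilon$ never equals $\varepsilon_0$ there. The function $\varepsilon$ is continuous and tends to $0$ at infinity. Hence $\varepsilon<\varepsilon_0$ on the whole half-line, and (13) follows.

The tail bound follows on this half-line from $F^{\rm out}(|v|>R)\le\varepsilon(R)$. For smaller $R$ it follows from $\|F^{\rm out}\|\le2$. ∎

## 6. End of the proof of Theorem 1

Normalize $\|D\|=1$.

**Part 2.** Existence was proved in Section 3. Suppose $[D]_2<\infty$ and $F$ has finite $\alpha$-th moment. Since $\psi\le v^2$, (13) gives $R^2\varepsilon(R)\le2[D]_2$ for large $R$. As $R\to\infty$, $R^2\chi(v/R)$ increases to $v^2$. Hence $[F^{\rm out}]_2<\infty$. By (6), $F$ has finite energy, and (8) applies.

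**Part 3, and sufficiency in part 1.** Suppose $[D]_\alpha<\infty$. By Lemma 7 and a diagonal argument, choose $w_j\to\infty$ such that
$$q(R)=\lim_jw_j^{-\alpha}\psi(0,w_j/R)$$
exists for every integer $R\ge1$. Then $q(R)\ge cR^{-\alpha}$.

For $\lambda>0$, set
$$D^j=D|_{\{|v|\le w_j\}}+\lambda w_j^{-\alpha}\delta_{w_j}.$$
These inflows have finite energy and satisfy $\|D^j-D\|\to0$ and $[D^j]_\alpha\le[D]_\alpha+\lambda$. Let $F^j$ be corresponding steady states of finite energy. For large $j$, Proposition 8 gives
$$F^{j,\rm out}(|v|>R)\le C([D]_\alpha+\lambda)R^{-\alpha}.$$
By Lemma 5, a subsequence converges to a steady state $F^\lambda$ with inflow $D$. Its outflow satisfies the same tail bound, so by (6) it has all moments of order $p<\alpha$.

Since $\gamma<\alpha$, the tail bound makes $\chi(\cdot/R)$ uniformly integrable. We may therefore pass to the limit in (13). As $R\to\infty$ through the integers,
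$$\langle\chi(\cdot/R),F^{\lambda,\rm out}\rangle=I(R)+\lambda q(R)+o(R^{-\alpha}),$$
where $I$ is computed from $D$.

Because $q(R)\ge cR^{-\alpha}$, different values of $\lambda$ give different steady states. None has finite $\alpha$-th moment, since (13) would then give the same expansion without the term $\lambda q(R)$. ∎

## 7. Entropy

Write $\operatorname{Ent}(f)=\int f\log f$ and $H(f|\mathcal M)=\int\big(f\log(f/\mathcal M)-f+\mathcal M\big)\ge0$.

**Lemma 9.** *Let $\mathcal M_0,\mathcal M_1$ be Maxwellians, and let $F$ be a steady state of finite energy with inflow $\mathcal M_0^++\mathcal M_1^-$. Then, for every $x$,*
$$\langle s\log(\mathcal M_0/\mathcal M_1),F_x\rangle-\langle s,\mathcal M_0-\mathcal M_1\rangle=\Sigma+H(F_0|\mathcal M_0)+H(F_L|\mathcal M_1),\tag{15}$$
*where $\Sigma\ge0$, and $\Sigma=0$ only if $F$ is independent of $x$.*

*Proof.* We first check that the entropies are finite. The negative parts of the integrands are controlled by the second moments.

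By (6), every $\mu_x$ dominates $c\omega$, for a fixed bounded probability density $\omega$ and a fixed $c\in(0,1)$. In the series for $g_x$, condition on the first index $k$ at which $v_k$ is drawn from $\omega$. This writes $g_x$ as a mixture, with weights $c(1-c)^{k-1}$, of densities bounded by $C|\rho|^{-k}$. Convexity gives $\operatorname{Ent}(g_x)\le C$.

The law $T\mu_x$ is a mixture of translates of a fixed dilation of $g_x$, so $\operatorname{Ent}(Q_x)\le C$. By (4), $F_x(v)$ is a convex combination of $D(v)$ and the values $Q_y(v)$, with weights at most $1$ and $dy$. Hence $\operatorname{Ent}(F_x)\le C$ as well.

The collision map preserves Lebesgue measure, and the image of $\mu_x\otimes g_x$ has marginals $T\mu_x$ and $g_x$. Nonnegativity of mutual information gives
$$\operatorname{Ent}(T\mu_x)+\operatorname{Ent}(g_x)\le\operatorname{Ent}(\mu_x)+\operatorname{Ent}(g_x).$$
Thus $\operatorname{Ent}(Q_x)\le\operatorname{Ent}(F_x)$.

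For almost every $v$, the function $x\mapsto F_x(v)$ is absolutely continuous and bounded away from zero. It satisfies
$$s\partial_x(F\log F)=Q\log Q-F\log F-d,\qquad d=Q\log(Q/F)-Q+F\ge0 .$$
Integrating gives
$$\Sigma:=\int sF_0\log F_0\,dv-\int sF_L\log F_L\,dv\ \ge\iint d\;dv\,dx\ \ge0 .$$
If $\Sigma=0$, then $Q=F$ almost everywhere, so $F$ is independent of $x$.

Finally, the boundary conditions give
$$H(F_0|\mathcal M_0)=-\int s\Big(F_0\log\frac{F_0}{\mathcal M_0}-F_0+\mathcal M_0\Big),$$
$$H(F_L|\mathcal M_1)=\int s\Big(F_L\log\frac{F_L}{\mathcal M_1}-F_L+\mathcal M_1\Big).$$
By (1) and (2), $\langle sP,F_x\rangle$ is constant for every polynomial $P$ of degree at most two. Adding the two identities gives (15). ∎

If $\mathcal M_0=\mathcal M_1=\mathcal M$, then (15) forces $\Sigma=0$. Hence:
$$\textit{the only steady state of finite energy with inflow }\mathcal M\textit{ is }F\equiv\mathcal M.\tag{16}$$

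*Proof of Corollary 3.* Existence is Theorem 1(2). The expression in the corollary is the left side of (15). If it vanished, we would have $\mathcal M_0=F_0=F_L=\mathcal M_1$. ∎

## 8. Proof of Theorem 2

By Theorem 1(2), it suffices to show that two steady states $F,G$ of finite energy with the same inflow coincide. Let $\tau_\xi$ denote translation by $\xi$, and let $L^1_p$ be the space of densities with norm $\|\cdot\|_p$.

### A Lipschitz estimate for the gain term

Fix $p\in[1,2)$, $E'<\infty$ and a nonzero absolutely continuous positive measure $\omega$. Let $\mathcal C$ be the set of probability measures with $\mu\ge\omega$ and $[\mu]_2\le E'$. Let $\mathcal N$ be the set of laws of sums $\sum a_iv_i$ with at most one term omitted, where the $v_i$ are independent and have possibly different laws in $\mathcal C$.

**Lemma 10.** *The set $\mathcal N$ is relatively compact in $L^1_p$. There is $\kappa\in(0,1]$ such that*
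$$\|\tau_\xi\nu-\nu\|_p\le C(|\xi|^\kappa+|\xi|^p)\qquad(\nu\in\mathcal N,\ \xi\in\mathbb R).$$

*Proof.* We may decrease $\omega$ so that its density is bounded. The convolution of $\omega$ with its dilation by $\rho$ has a continuous, nonzero density. So it dominates $c\zeta$, where $\zeta$ is the uniform law on some interval and $0<c<1$.

Group the terms with positive index into pairs $a_{2i-1}(v_{2i-1}+\rho v_{2i})$. Independently, each complete pair is drawn with probability $c$ from the dilation of $\zeta$ by $a_{2i-1}$. At least $j-1$ of the first $j$ pairs are complete. Hence
$$\|\tau_\xi\nu-\nu\|\le2(1-c)^{j-1}+C|\xi||\rho|^{-2j}.$$
For $0<|\xi|<1$, take $j=\lceil\log|\xi|/(4\log|\rho|)\rceil$. This gives a bound $C|\xi|^{\kappa_0}$ with $\kappa_0>0$.

Second moments are bounded on $\mathcal N$. Hölder's inequality,
$$\|f\|_p\le C\|f\|^{1-p/2}\|f\|_2^{p/2},\tag{17}$$
then gives the stated estimate for $|\xi|<1$. For $|\xi|\ge1$ it is immediate. Continuity of translations implies that $\nu$ has a density, and the Kolmogorov–Riesz theorem gives compactness. ∎

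For $\mu,\mu'\in\mathcal C$, let $\nu_k$ be the law of $\sum_{i\ne k}a_iv_i$, where $v_i$ has law $\mu$ for $i<k$ and law $\mu'$ for $i>k$. Replacing one variable at a time gives
$$T\mu-T\mu'=\sum_k\int(\tau_{a_kv}\nu_k-\nu_k)\,(\mu-\mu')(dv).\tag{18}$$
Indeed, the partial sums converge narrowly to the left side. They also converge in norm, because Lemma 10 gives
$$\|\tau_{a_kv}\nu_k-\nu_k\|_p\le C|a_k|^\kappa(1+|v|^p).\tag{19}$$

Define
$$\mathcal L_{\mu,\mu'}f=\langle1,f\rangle T\mu'+\sum_k\int(\tau_{a_kv}\nu_k-\nu_k)\,\big(f-\langle1,f\rangle\mu'\big)(dv).$$
These operators are uniformly bounded for $\|\cdot\|_p$. By (18), for $n,n'>0$,
$$Q(n\mu)-Q(n'\mu')=\mathcal L_{\mu,\mu'}(n\mu-n'\mu').\tag{20}$$

The map $(\mu,\mu')\mapsto\mathcal L_{\mu,\mu'}$ is continuous from the narrow topology on $\mathcal C^2$ to the operator norm. To see this, note that $T\mu'$ and each $\nu_k$ depend narrowly continuously on $(\mu,\mu')$. So does $\int\tau_{a_kv}\nu_k\,\mu'(dv)$. All these laws lie in $\mathcal N$, so by compactness the dependence is continuous in $L^1_p$. Each term of the series is therefore continuous in operator norm, and (19) makes the series converge uniformly.

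### Case (a)

For $L\le1$, (6) and (8) place the normalizations of all $F_x$ and $G_x$ in one class $\mathcal C$ that does not depend on $L$. By (4), (5) and (20),
$$\int_0^L\|F_x-G_x\|_1\,dx\le C(1-e^{-L})\int_0^L\|F_x-G_x\|_1\,dx .$$
For small $L$ this forces $F=G$. ∎

### Case (b)

Normalize $\|\mathcal M\|=1$. By (2), we can choose $p\in[1,2)$ with $\theta\sum|a_k|^p<1$. Put $\mathcal L=\mathcal L_{\mathcal M,\mathcal M}$ and $\mathcal X=L^1([0,L];L^1_p)$.

*Step 1: $1-K\mathcal L$ is Fredholm of index zero on $\mathcal X$.* The kernel $v\mapsto\mathcal L\delta_v$ is continuous into $L^1_p$. By (19) and dominated convergence,
$$\limsup_{|v|\to\infty}\frac{\|\mathcal L\delta_v\|_p}{1+|v|^p}\le\sum_k|a_k|^p<\frac1\theta .$$
Split $\mathcal L=\mathcal L\mathbf 1_{|v|\le R}+\mathcal L\mathbf 1_{|v|>R}$, with $R$ large. The first part is a norm limit of finite-rank operators. The second has norm less than $1/\theta$.

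The two scalar Volterra operators in $K$ are compact on $L^1[0,L]$. By (5), $K\mathcal L$ is therefore the sum of a compact operator and an operator of norm less than one.

*Step 2: $1-K\mathcal L$ is invertible on $\mathcal X$.* The Hilbert space $\mathcal H=L^2(dv/\mathcal M)$ embeds continuously and densely in $L^1_p$. Let $H_n$ be the Hermite polynomials of $\mathcal M$. We have $\mathcal L\mathcal M=\mathcal M$, and Mehler's formula gives
$$\mathcal L(H_n\mathcal M)=\Big(\sum_ka_k^n\Big)H_n\mathcal M\qquad(n\ge1).$$
These eigenvalues equal $1$ for $n=1,2$. For $n\ge2$ their absolute values are at most $(\max_k|a_k|)^{n-2}$. Thus $\mathcal L$ is compact and self-adjoint on $\mathcal H$, with $\mathcal L\le1$. In particular, $K\mathcal L$ is compact on $L^2([0,L];\mathcal H)$.

Suppose $f=K\mathcal Lf$ in that space. Then $s\partial_xf=(\mathcal L-1)f$, with zero inflow. Taking the inner product with $f$ gives
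$$\tfrac12\big(\|f_0\|_{\mathcal H}^2+\|f_L\|_{\mathcal H}^2\big)=\int_0^L\big((\mathcal L-1)f_x,f_x\big)_{\mathcal H}\,dx\le0 .$$
So $f_0=0$. Since $s(\mathcal L-1)$ is bounded, uniqueness for linear differential equations gives $f=0$.

By the Fredholm alternative, $1-K\mathcal L$ is onto on $L^2([0,L];\mathcal H)$. Its range in $\mathcal X$ is therefore dense. By Step 1, it is invertible on $\mathcal X$.

*Step 3.* Suppose (b) fails. Then there are inflows with $\|D^j-\mathcal M\|\to0$ and $[D^j]_2\le E$, each having two different steady states $F^j,G^j$ of finite energy.

Pass to a subsequence with $\sum_j\|D^j-\mathcal M\|<1/2$. The positive part of $\mathcal M-\sum_j|D^j-\mathcal M|$ is a nonzero absolutely continuous measure lying below $\mathcal M$ and below every $D^j$. By (6) and (8), $\mathcal M$ and the normalizations of all $F^j_x$ and $G^j_x$ belong to a single class $\mathcal C$.

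By Lemma 5, along a further subsequence, $F^j$ and $G^j$ converge narrowly, uniformly in $x$, to steady states with inflow $\mathcal M$. These limits have finite energy by Fatou's lemma, so both equal $\mathcal M$ by (16). Hence the operators $\mathcal L^j_x$ that (20) associates with $F_x^j,G_x^j$ satisfy
$$\sup_x\|\mathcal L_x^j-\mathcal L\|\to0 .$$

By (4) and (20), the difference $f^j=F^j-G^j$ belongs to $\mathcal X$ and satisfies
$$(1-K\mathcal L)f^j=K(\mathcal L^j-\mathcal L)f^j .$$
Step 2 forces $f^j=0$ for large $j$, a contradiction. ∎

### Case (c)

Let $|\rho|\le1/2$, so that $a_1\in[3/4,1]$. Constants now depend only on $L$ and $D$. Write $\hat f$ for the image of a measure $f$ under $v\mapsto a_1v$. Let $\nu_x^F$ be the law of $\sum_{k\ne1}a_kv_k$, where the $v_k$ have law $F_x/\|F_x\|$. Put $P_xf=\hat f*\nu_x^F$. Then $Q(F_x)=P_xF_x$, and (4) and (5) give
$$F=\sum_{n\ge0}(KP)^n\bar D .$$

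At each $x$, the $n$-th term has mass at most $C\theta^n$. Its density has variation at most $C3^n$. Indeed, $P_x$ multiplies the variation by at most $4/3$, and restricting an integrable function to a half-line does not increase its variation. Hence, for $|\xi|\le1$,
$$\|\tau_\xi F_x-F_x\|\le C\sum_n\min(\theta^n,3^n|\xi|)\le C|\xi|^{\kappa_0}$$
for some $\kappa_0>0$ independent of $\rho$. By (8) and (17), there is $\kappa\in(0,1]$, independent of $\rho$, such that
$$\|\tau_\xi\hat F_x-\hat F_x\|_1\le C(|\xi|^\kappa+|\xi|)\qquad(\xi\in\mathbb R).\tag{21}$$

Now write
$$Q(F_x)-Q(G_x)=(\hat F_x-\hat G_x)*\nu_x^G+\hat F_x*(\nu_x^F-\nu_x^G).$$
The norm $\|\cdot\|_1$ is submultiplicative under convolution, and $\|\nu_x^G\|_1\le1+C|\rho|$. So the first term has norm at most $(1+C|\rho|)\|F_x-G_x\|_1$.

In the second term, replace the variables with $k\ne1$ one at a time, as in (18), and let each translation act on $\hat F_x$. By (21), (6) and (8), its norm is at most
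$$C\sum_{k\ne1}|a_k|^\kappa\,\Big\|\frac{F_x}{\|F_x\|}-\frac{G_x}{\|G_x\|}\Big\|_1\le C|\rho|^\kappa\|F_x-G_x\|_1 .$$
By (5),
$$\int_0^L\|F_x-G_x\|_1\,dx\le\theta(1+C|\rho|^\kappa)\int_0^L\|F_x-G_x\|_1\,dx .$$
Since $\theta<1$, this forces $F=G$ for small $|\rho|$. ∎
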